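\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[numbers]{natbib}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\Crefname{definition}{Definition}{Definitions}
\Crefname{theorem}{Theorem}{Theorems}
\Crefname{lemma}{Lemma}{Lemmas}

\DeclareMathOperator{\periph}{periph}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\title{\Large Proportionality in Elections beyond Matroid Constraints:\\ PJR and EJR Outcomes Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approval elections in which an arbitrary family of feasible sets determines the admissible outcomes. Extended and Proportional Justified Representation (EJR and PJR) have been generalized to this model and are satisfiable whenever the constraints form a matroid. Whether they are satisfiable under all constraints has been open. We prove that they are not: there is an election in which no feasible outcome satisfies even PJR, and this remains true when the only constraints are pairwise conflicts between candidates. The analysis of the Solid Coalition Refinement (SCR) rule shows what can be saved. Under any constraints, SCR gives more than $(1-\gamma)(\ell-1)$ representatives to a group that forms a $\gamma$-fraction of the electorate and deserves $\ell$ candidates. For ranked ballots and $\gamma=1/2,1/3,\ldots$, no rule improves on the factor $1-\gamma$.
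\end{abstract}

\section{Introduction}

A theory of proportional representation has to answer two questions. First, it must say how many representatives a group of like-minded voters \emph{deserves}. Second, it must show that some outcome honors all these claims at once. In committee elections both answers are well known: a cohesive $\gamma$-fraction of the voters deserves a $\gamma$-fraction of the seats, and the resulting axioms, EJR~\cite{aziz2017} and PJR~\cite{sanchez2026}, can always be met. Many elections, however, come with other restrictions on the outcome, such as quotas, budgets, or candidates that exclude one another. For this general model, \citet{masarik2024} gave an answer to the first question. We study the second: \emph{does every election with feasibility constraints have an outcome that satisfies EJR, or at least PJR?}

\medskip
\noindent\textbf{Claims under constraints.}
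Without a fixed number of seats, there is nothing of which a group could take a fraction. The general axioms therefore use a test. Suppose that $s$ out of $n$ voters ask for $\ell$ candidates. At the same rate per voter, the rest of the electorate is entitled to $\ell(n-s)/s$ candidates. The group deserves $\ell$ candidates if, whichever that many members of the current outcome are retained, they can be combined feasibly with $\ell$ candidates that the whole group approves.

\medskip
\noindent\textbf{Beyond matroids.}
If the feasible sets form a matroid, then Proportional Approval Voting (PAV) satisfies EJR and Phragm\'en's rule satisfies PJR~\cite{masarik2024}. Recently, \citet{kwacz2026} proved a counterpart for ranked ballots, using the Solid Coalition Refinement (SCR) rule of \citet{aziz2025}. Each of the three rules fails its axiom for every non-matroid. These failures concern particular rules, however, and do not exclude that a more careful rule succeeds. There was reason to hope for one, since the \emph{base} versions of the axioms, which use a more demanding test, are satisfiable under all constraints~\cite{masarik2024}.

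\medskip
The proof of \citet{kwacz2026} uses a payment scheme to separate the candidates that a group may have paid for from those bought by the other voters. The latter are few enough to serve as a test set, so a deserving group can complete them to a feasible outcome. The matroid property is needed only to put the former back. We show that nothing can replace this last step. Without it, a claim can displace a candidate that the claiming group \emph{shares} with other voters. Those voters may be too few to object, but after two such displacements they can have a claim of their own, and the claims can then defeat one another in a cycle.

\subsection{Contribution}

We answer the existence question in the negative. We first give an election with 11 voters and 12 candidates that has no EJR outcome (\Cref{thm:ejr}). Our main result is an election with 69 voters and 42 candidates that has no PJR outcome (\Cref{thm:pjr}). It also rules out every axiom that implies PJR. We then show that the same happens when the constraints only forbid certain pairs of candidates (\Cref{thm:conflicts}). All constructions can be checked by hand.

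We complement this with a guarantee that holds under all constraints, for approval ballots and for weak rankings. If a group forms a $\gamma$-fraction of the electorate and deserves $\ell$ candidates, then SCR gives it more than $(1-\gamma)(\ell-1)$ representatives (\Cref{thm:scr}). In particular, all claims to a single candidate can be honored simultaneously. Hence, among the three standard justified representation axioms, exactly the weakest one is always satisfiable.

Finally, we turn to ranked ballots. There, exact proportionality can be guaranteed if and only if the constraints form a matroid (\Cref{thm:iff}). Moreover, the factor $1-\gamma$ achieved by SCR is optimal among all rules for $\gamma=1/2,1/3,\ldots$ (\Cref{thm:tight}).

\subsection{Related Work}

The model and the approval-based axioms are due to \citet{masarik2024}. To the best of our knowledge, the satisfiability of their EJR and PJR under arbitrary constraints has been open since that work. \citet{mavrov2023} study restrained EJR, a different generalization that refers to a fixed bound on the size of the outcome, and prove its existence for independent sets of a matroid. Our examples do not address that notion. Other work considers additive utilities under general constraints~\cite{skowron2026}, negative votes~\cite{kraiczy2026}, and sequences of decisions~\cite{chandak2024}. Our results contrast with the situation in committee elections, where even the core is now known to be nonempty~\cite{becker2026}.

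For ranked ballots, proportionality for solid coalitions goes back to \citet{dummett1984} and was extended to weak orders by \citet{aziz2020}. The SCR rule and its analysis by payments are due to \citet{aziz2025}. \citet{kwacz2026} extended both to feasibility constraints. Our \Cref{lem:prefix} is a variant of their Lemma~1, which they state for matroids, and its proof follows the same payment argument. Condition (b) of our \Cref{lem:closed} resembles the completion invariant of their Lemma~2. Like them, we describe a hard instance by linear conditions on the sizes of voter blocs.

\section{Election Setting}

An election consists of a finite set $C$ of \emph{candidates}, a set $N$ of $n$ \emph{voters}, their ballots, and a nonempty family $\F\subseteq 2^C$ of \emph{feasible outcomes}. Throughout, $\F$ is downward closed. We say that a family $\M$ \emph{generates} $\F$ if $\F$ consists of all subsets of members of $\M$. Under \emph{ranked voting}, each voter $i$ submits a weak order $\succeq_i$ over $C$. Under \emph{approval voting}, she submits a set $A_i\subseteq C$, which we identify with the weak order whose two tiers are $A_i$ and $C\setminus A_i$.

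The family $\F$ is a \emph{matroid} if, for all $U,V\in\F$ with $|U|<|V|$, some $c\in V\setminus U$ satisfies $U\cup\{c\}\in\F$. More generally, for an integer $\kappa\geq1$, it is \emph{$\kappa$-extendible}~\cite{mestre2006} if the following holds: whenever $U\subseteq V\in\F$, $c\notin V$, and $U\cup\{c\}\in\F$, there is a set $Z\subseteq V\setminus U$ with $|Z|\leq\kappa$ and $(V\setminus Z)\cup\{c\}\in\F$. Matroids are $1$-extendible, and matchings are $2$-extendible. We say that $\F$ is given by \emph{pairwise conflicts} if there is a graph on $C$ whose independent sets are exactly the feasible outcomes.

\section{Proportionality Guarantees}

We begin with the axioms. For a nonempty group $S\subseteq N$ and a positive integer $\ell$, let
\[
\tau(S,\ell)=\left\lfloor \frac{\ell\,(n-|S|)}{|S|}\right\rfloor .
\]
In \cite{masarik2024,kwacz2026}, a set $T$ is exempt from the test if $\frac{|S|}{n}>\frac{\ell}{|T|+\ell}$. This inequality is equivalent to $|T|>\tau(S,\ell)$, so the following two definitions coincide with theirs.

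\begin{definition}\label{def:approval}
In an approval election, a group $S$ \emph{deserves $\ell$ candidates in} $W\in\F$ if, for every $T\subseteq W$ with $|T|\leq\tau(S,\ell)$, there is a set $X'\subseteq\bigcap_{i\in S}A_i$ with $|X'|\geq\ell$ and $T\cup X'\in\F$. The outcome $W$ satisfies \emph{PJR} if every group $S$ that deserves $\ell$ candidates in $W$ has $|W\cap\bigcup_{i\in S}A_i|\geq\ell$. It satisfies \emph{EJR} if every such group contains a voter $i$ with $|W\cap A_i|\geq\ell$.
\end{definition}

Clearly, EJR implies PJR. For $\ell=1$ the two requirements coincide and give \emph{Justified Representation} (JR).

Under ranked voting, a pair $(S,X)$ with $S\subseteq N$ and $X\subseteq C$ is a \emph{solid coalition} if $c\succeq_i c'$ for all $i\in S$, $c\in X$, and $c'\in C\setminus X$. Its \emph{periphery}, $\periph(S,X)$, is the set of all $c\in C$ such that $c\succeq_i c'$ for some $i\in S$ and $c'\in X$. If $S\neq\emptyset$, then $X\subseteq\periph(S,X)$.

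\begin{definition}\label{def:ranked}
A solid coalition $(S,X)$ with $S\neq\emptyset$ \emph{deserves $\ell$ candidates in} $W\in\F$ if, for every $T\subseteq W$ with $|T|\leq\tau(S,\ell)$, there is a set $X'\subseteq X$ with $|X'|\geq\ell$ and $T\cup X'\in\F$. The outcome $W$ satisfies \emph{Proportionality} if every such coalition has $|W\cap\periph(S,X)|\geq\ell$.
\end{definition}

In an approval election, if $X=\bigcap_{i\in S}A_i$ is nonempty, then $(S,X)$ is a solid coalition with periphery $\bigcup_{i\in S}A_i$. Thus, guarantees for solid coalitions carry over to the groups of \Cref{def:approval}.

\subsection{The SCR Rule under Arbitrary Constraints}

We recall SCR in the form given in \cite{kwacz2026}. Given a partial outcome $W$, a candidate $c\notin W$ is \emph{electable} if $W\cup\{c\}\in\F$. The \emph{underrepresentation value} of a solid coalition $(S,X)$ is $|S|/(|W\cap\periph(S,X)|+1)$. Starting from $W=\emptyset$, the rule repeats the following step while there is an electable candidate.
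\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Set $D=C$.
\item As long as $D$ contains at least two electable candidates, consider the solid coalitions $(S,X)$ such that $X\subsetneq D$ and $X$ contains an electable candidate. Choose one with the largest underrepresentation value and set $D=X$.
\item Add the unique electable candidate of $D$ to $W$.
\end{enumerate}
We allow $S=\emptyset$ in (ii), so that a choice always exists. Given a feasibility oracle, the rule runs in polynomial time for strict rankings and for approval ballots~\cite{kwacz2026}.

The next lemma isolates the part of the analysis of SCR that needs no assumption on the constraints.

\begin{lemma}\label{lem:prefix}
Let $W$ be the outcome of SCR, let $(S,X)$ be a solid coalition with $S\neq\emptyset$, and let $u=|W\cap\periph(S,X)|$. There is a set $T\subseteq W$ such that $T\cup\{c\}\notin\F$ for all $c\in X\setminus T$, and
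\[
|T\setminus\periph(S,X)|\leq\frac{(u+1)(n-|S|)}{|S|}.
\]
\end{lemma}

\begin{theorem}\label{thm:scr}
Let $W$ be the outcome of SCR in an election with weak rankings and arbitrary feasibility constraints. If a solid coalition $(S,X)$ deserves $\ell$ candidates in $W$, then
\[
|W\cap\periph(S,X)|>\Bigl(1-\frac{|S|}{n}\Bigr)(\ell-1).
\]
If $\F$ is $\kappa$-extendible, then also $|W\cap\periph(S,X)|\geq\ell/\kappa$.
\end{theorem}

\begin{proof}[Proof Sketch]
Suppose that the coalition has $u<\ell$ representatives, and take $T$ from \Cref{lem:prefix}. No candidate from $X$ can be added to $T$, so $T$ must be too large to be a test set. This gives the first bound. For the second, the smaller set $T\setminus\periph(S,X)$ is a test set and can be completed by $\ell$ candidates from $X$. We put the at most $u$ omitted members of $T$ back, each at the cost of at most $\kappa$ of these candidates.
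\end{proof}

For $\ell=1$, the theorem says that JR is always satisfiable. More generally, a group with $(\ell-1)|S|\leq n$ misses at most one of the representatives it deserves. For $\kappa=1$ we recover the matroid guarantee of \cite{kwacz2026}.

The loss in \Cref{thm:scr} comes from the candidates in $T\cap\periph(S,X)$, which the test need not leave room for. Under approval ballots one might expect this to be harmless, since the group trades them for $\ell$ candidates that all of its members approve. The next section shows that the harm falls on the other voters who approve them.

\section{Limitations under Approval Voting}

To prove that a rule is proportional, \citet{kwacz2026} show that every deserving group can complete the partial outcome at every step. To prove that no rule is proportional, we choose the constraints so that \emph{every} outcome has an underrepresented group that can complete all of its test sets. Each completion is itself feasible and needs such a group in turn. We thus look for a family that is closed in the following sense.

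\begin{lemma}\label{lem:closed}
Consider an approval election in which $\M$ generates $\F$. Suppose that for every $M\in\M$ there are a nonempty group $S$ and a positive integer $\ell$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|M\cap\bigcup_{i\in S}A_i|<\ell$, and
\item for every $T\subseteq M$ with $|T|\leq\tau(S,\ell)$, there is a set $X'\subseteq\bigcap_{i\in S}A_i$ with $|X'|\geq\ell$ and $T\cup X'\in\F$.
\end{enumerate}
Then no feasible outcome satisfies PJR. If (a) is weakened to $|M\cap A_i|<\ell$ for all $i\in S$, then no feasible outcome satisfies EJR.
\end{lemma}

\begin{proof}
Every $W\in\F$ is contained in some $M\in\M$. By (b), the corresponding group deserves $\ell$ candidates in $W$. By (a), or its weaker form, this claim is violated.
\end{proof}

For EJR, three distinct ballots are enough to obtain a closed family.

\begin{theorem}\label{thm:ejr}
There is an approval election with $11$ voters and $12$ candidates in which no feasible outcome satisfies EJR.
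\end{theorem}

The example uses a feature specific to EJR: two winners approved by different members of a group give no single member two representatives. Under PJR both winners count for the group. Our main result therefore needs a different construction.

\begin{theorem}\label{thm:pjr}
There is an approval election with $69$ voters and $42$ candidates in which no feasible outcome satisfies PJR.
\end{theorem}

\begin{proof}[Proof Sketch]
The candidates are three disjoint blocks $P$, $Q$, and $R$ of sizes $12$, $13$, and $15$, and two further candidates $d$ and $e$. The voters form five blocs:
\begin{center}
\begin{tabular}{l|ccccc}
\toprule
bloc & $N_1$ & $N_2$ & $N_3$ & $N_4$ & $N_5$\\
\midrule
size & $58$ & $2$ & $4$ & $2$ & $3$\\
ballot & $P\cup Q\cup R$ & $P\cup Q\cup\{e\}$ & $P\cup\{e\}$ & $\{d,e\}$ & $R\cup\{d\}$\\
\bottomrule
\end{tabular}
\end{center}
The feasible outcomes are generated by the sets in \Cref{tab:pjr}, which also lists a violated claim for each of them.

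\begin{table}[t]
\centering
\begin{tabular}{cllccl}
\toprule
type & generating set $M$ & group $S$ & $\ell$ & $\tau(S,\ell)$ & $X'$\\
\midrule
1 & $P$ & $N_1\cup N_2$ & $13$ & $1$ & $Q$\\
2 & $Q\cup\{p\}$, for $p\in P$ & $N_4\cup N_5$ & $1$ & $12$ & $\{d\}$\\
3 & $U\cup\{d\}$, for $U$ contained in a set of type 2, $|U|\leq12$ & $N_1\cup N_2$ & $13$ & $1$ & $Q$\\
4 & $Q\cup\{d\}$ & $N_1\cup N_5$ & $15$ & $1$ & $R$\\
5 & $R\cup\{q\}$, for $q\in Q$ & $N_3\cup N_4$ & $1$ & $10$ & $\{e\}$\\
6 & $R\cup\{d\}$ & $N_2\cup N_3$ & $1$ & $10$ & $\{e\}$\\
7 & any set of at most $11$ candidates & $N_1\cup N_2\cup N_3$ & $12$ & $0$ & $P$\\
\bottomrule
\end{tabular}
\caption{The generating sets in \Cref{thm:pjr}. In each row, the group $S$ has fewer than $\ell$ representatives in $M$ and completes every test set with $X'$.}
\label{tab:pjr}
\end{table}

The table can be read as a cycle. The outcome $P$ is defeated by the claim of $N_1\cup N_2$ to $Q$, which leaves room for one more candidate. If that candidate is from $P$, then $N_4\cup N_5$ claims $d$, after which $N_1\cup N_2$ is again one representative short. The way out of this loop is the outcome $Q\cup\{d\}$. Here the shared candidates of $P$ are gone and $N_3$ is unrepresented.

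Next, $N_1\cup N_5$ claims $R$, again leaving room for one more candidate. This group shares $Q$ with $N_2$ and shares $d$ with $N_4$, so one of these two blocs loses its representation. That bloc and $N_3$ together have six voters and claim $e$. Their completions have at most $11$ candidates, and all such sets are defeated by a claim to $P$.
\end{proof}

The bloc sizes solve a small system of linear inequalities. Indeed, $\tau(S,\ell)\leq t$ holds exactly when $|S|/n>\ell/(\ell+t+1)$. Writing $w_j=|N_j|/n$, the proof needs only
\[
\tfrac1{14}<w_4+w_5<\tfrac1{13},\qquad
w_3+w_4+w_5<\tfrac2{15},\qquad
w_2+w_3+w_4<\tfrac2{17},\qquad
w_3+\min(w_2,w_4)>\tfrac1{12}.
\]
All inequalities are strict, so the example survives small changes of the bloc sizes and does not rely on a tie in \Cref{def:approval}. The proofs also show that no rule can guarantee more than a $14/15$ fraction of every PJR claim, or more than a $4/5$ fraction of every EJR claim.

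The constraints in \Cref{tab:pjr} were designed for the purpose. However, the impossibility persists for one of the simplest kinds of non-matroid constraints, at the cost of a much larger set of candidates.

\begin{theorem}\label{thm:conflicts}
There is an approval election with $69$ voters, whose constraints are given by pairwise conflicts, in which no feasible outcome satisfies PJR.
\end{theorem}

\section{Limitations under Ranked Voting}

Under ranked ballots the obstruction is much simpler, since even one voter can have two claims that exclude each other. \citet{kwacz2026} showed that SCR fails Proportionality for every non-matroid. Starting from the same violation of the exchange property, we obtain this conclusion for all rules.

\begin{theorem}\label{thm:iff}
Fix $C$ and $\F$. Every profile of weak rankings admits an outcome satisfying Proportionality if and only if $\F$ is a matroid. If $\F$ is not a matroid, then no such outcome exists for some profile that consists of a single strict ranking.
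\end{theorem}

It is therefore natural to ask what fraction of a claim can be guaranteed. Our last result shows that the factor in \Cref{thm:scr} is the right one.

\begin{theorem}\label{thm:tight}
Let $r\geq2$ be an integer, let $\alpha>1-1/r$, and let $b\geq0$. There is an election with strict rankings in which the following holds for every feasible outcome $W$. For some $\ell$, a solid coalition $(S,X)$ with $|S|=n/r$ deserves $\ell$ candidates in $W$, but $|W\cap\periph(S,X)|<\alpha\ell-b$.
\end{theorem}

\section{Conclusion}

The generalizations of EJR and PJR to feasibility constraints are not always satisfiable, even when the constraints are pairwise conflicts. Thus, the restriction to matroids in earlier existence results cannot be removed by choosing a better rule. What survives under all constraints is JR, together with a $1-\gamma$ fraction of each claim, up to one candidate. SCR attains both.

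Two questions remain open. First, we have proved the factor $1-\gamma$ optimal only for ranked ballots. Our approval examples violate claims by a single candidate, so they do not exclude that PJR is always satisfiable up to one candidate. Second, we do not know whether PJR or EJR, in the sense of \Cref{def:approval}, is always satisfiable under a single budget constraint.

\appendix
\section{Technical Appendix}

\subsection{Omitted Proofs}

\subsubsection{Proof of \Cref{lem:prefix}.}

Let $c_r$ be the candidate selected in step $r$, and let $W_r=\{c_1,\ldots,c_r\}$. Let $t\geq0$ be the first index such that no candidate of $X$ is electable with respect to $W_t$. Such an index exists, since no candidate is electable when the rule stops. We show that $T=W_t$ is as required. The first property holds by the choice of $t$.

Set $\pi=|S|/(u+1)>0$. Call a solid coalition $(S',X')$ \emph{active in step $r$} if, with respect to $W_{r-1}$, the set $X'$ contains an electable candidate and the underrepresentation value of $(S',X')$ is at least $\pi$. Underrepresentation values never increase and $\F$ is downward closed. Hence, a coalition that is active in some step is active in all earlier steps. The coalition $(S,X)$ is active in steps $1,\ldots,t$.

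We first find, for each $r\leq t$, a \emph{paying coalition} $(S^*,X^*)$. It has to be active in step $r$, contain $c_r$ in $X^*$, and satisfy the following condition:
\begin{equation}\label{eq:payer}
\text{every coalition $(S',X')$ that is active in step $r$ and has $X'\subsetneq X^*$ satisfies $c_r\in X'$.}
\end{equation}
Let $(S_0,X_0)=(N,C)$, and let $(S_1,X_1),\ldots,(S_h,X_h)$ be the coalitions chosen in the refinement loop of step $r$. All of the sets $X_j$ contain $c_r$.

If $h=0$, then $c_r$ is the only electable candidate. It then belongs to the candidate set of every active coalition, so we can take $(S^*,X^*)=(S,X)$.

If $h\geq1$, then some $(S_j,X_j)$ is active. Indeed, if $X=C$, then the value of $(S_0,X_0)$ is at least that of $(S,X)$. Otherwise, $(S,X)$ was eligible in the first refinement, so the value of $(S_1,X_1)$ is at least that of $(S,X)$. Let $(S^*,X^*)=(S_j,X_j)$ be the last active coalition in the sequence. If $j=h$, then $c_r$ is the only electable candidate in $X^*$, and \eqref{eq:payer} follows. If $j<h$, then no active coalition has $X'\subsetneq X^*$, since otherwise $(S_{j+1},X_{j+1})$ would be active as well. Again \eqref{eq:payer} holds.

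Next, suppose that $(S',X')$ is active in step $r$ and that some voter $i$ belongs to both $S'$ and $S^*$. We claim that $c_r\in\periph(S',X')$. If not, then $c_r\notin X'$, and $c\succ_i c_r$ for all $c\in X'$. Since $(S^*,X^*)$ is solid and $c_r\in X^*$, all these candidates $c$ belong to $X^*$. Thus, $X'\subsetneq X^*$, which contradicts \eqref{eq:payer}.

Now give each voter a budget of $1$. In each step $r\leq t$, let the voters of the paying coalition pay a total of $\pi$ for $c_r$. By the claim, the members of a coalition that is active in step $r$ pay only for candidates in its periphery during steps $1,\ldots,r$. In particular, before step $r$ the voters in $S^*$ have spent at most $\pi\,|W_{r-1}\cap\periph(S^*,X^*)|$. As their coalition is active,
\[
|S^*|\geq\pi\,\bigl(|W_{r-1}\cap\periph(S^*,X^*)|+1\bigr).
\]
They therefore have at least $\pi$ left, and the payment can be made without exceeding any budget.

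Finally, $(S,X)$ is active in steps $1,\ldots,t$, so the candidates in $T\setminus\periph(S,X)$ are paid for entirely by $N\setminus S$. This gives $\pi\,|T\setminus\periph(S,X)|\leq n-|S|$, which is the second property.

\subsubsection{Proof of \Cref{thm:scr}.}

Let $s=|S|$ and $u=|W\cap\periph(S,X)|$. Both bounds are immediate if $u\geq\ell$, so assume $u<\ell$. Take $T$ from \Cref{lem:prefix}.

Suppose that $|T|\leq\tau(S,\ell)$. Then there is $X'\subseteq X$ with $|X'|\geq\ell$ and $T\cup X'\in\F$. Since $|T\cap X|\leq u<\ell$, there is a candidate $c\in X'\setminus T$. By downward closure, $T\cup\{c\}\in\F$, contradicting \Cref{lem:prefix}. Hence,
\[
\frac{\ell(n-s)}{s}<|T|\leq u+\frac{(u+1)(n-s)}{s}.
\]
Multiplying by $s$ and rearranging gives $un>(\ell-1)(n-s)$, which is the first bound.

Now let $\F$ be $\kappa$-extendible, and put $T_0=T\setminus\periph(S,X)$. As $u+1\leq\ell$, \Cref{lem:prefix} gives $|T_0|\leq\tau(S,\ell)$. Thus, $T_0\cup X'\in\F$ for some $X'\subseteq X$ with $|X'|\geq\ell$. Start with $U=T_0$ and $V=T_0\cup X'$. Then $U\subseteq V\in\F$, and $V\setminus U=X'$ because $X$ is disjoint from $T_0$.

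Add the at most $u$ candidates of $T\setminus T_0$ to $U$ one at a time. If the next candidate $c$ is already in $V$, leave $V$ unchanged. Otherwise, use $\kappa$-extendibility to add $c$ to $V$ while removing at most $\kappa$ members of $V\setminus U$. This is possible because $U\cup\{c\}\subseteq T\in\F$. In either case, we preserve $U\subseteq V\in\F$ and $V\setminus U\subseteq X$, and $|V\setminus U|$ drops by at most $\kappa$. At the end $U=T$, so \Cref{lem:prefix} forces $V\setminus U=\emptyset$. Therefore, $\ell\leq\kappa u$.

\subsubsection{Proof of \Cref{thm:ejr}.}

The candidates are three disjoint blocks $P$, $Q$, and $R$ of sizes $5$, $4$, and $2$, and one more candidate $d$. There is a bloc $N_1$ of seven voters approving $P\cup Q$, a bloc $N_2$ of two voters approving $Q\cup R$, and a bloc $N_3$ of two voters approving $R\cup\{d\}$. The \emph{shape} of a set records its numbers of candidates from $P$, $Q$, $R$, and $\{d\}$, in this order. Let $\F$ be generated by all sets whose shape appears in the following table.
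\begin{center}
\begin{tabular}{llcccl}
\toprule
shape of $M$ & group $S$ & $\ell$ & $\max_{i\in S}|M\cap A_i|$ & $\tau(S,\ell)$ & $X'$\\
\midrule
$(0,4,0,0)$ & $N_1$ & $5$ & $4$ & $\lfloor 20/7\rfloor=2$ & $P$\\
$(2,2,0,1)$ & $N_1$ & $5$ & $4$ & $\lfloor 20/7\rfloor=2$ & $P$\\
$(5,2,0,0)$ & $N_3$ & $1$ & $0$ & $\lfloor 9/2\rfloor=4$ & $\{d\}$\\
$(5,1,0,1)$ & $N_2\cup N_3$ & $2$ & $1$ & $\lfloor 14/4\rfloor=3$ & $R$\\
$(3,0,2,1)$ or $(2,1,2,1)$ & $N_1\cup N_2$ & $4$ & $3$ & $\lfloor 8/9\rfloor=0$ & $Q$\\
\bottomrule
\end{tabular}
\end{center}
In each row, every member of $S$ approves fewer than $\ell$ candidates of $M$, and all members approve the $\ell$ candidates of $X'$. By \Cref{lem:closed}, it remains to check that $T\cup X'\in\F$ for all $T\subseteq M$ with $|T|\leq\tau(S,\ell)$. We compare shapes coordinatewise.
\begin{itemize}[itemsep=0pt]
\item In the first two rows, $|T|\leq2$ and $T\cap R=\emptyset$. If $T$ contains two candidates of $Q$, then $T\cup P$ has shape $(5,2,0,0)$. Otherwise, its shape is at most $(5,1,0,1)$.
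\item In the third row, $|T|\leq4$. If $T$ contains two candidates of $Q$, then the shape of $T\cup\{d\}$ is at most $(2,2,0,1)$. Otherwise, it is at most $(5,1,0,1)$.
\item In the fourth row, $|T|\leq3$. If $T$ contains a candidate of $Q$, then the shape of $T\cup R$ is at most $(2,1,2,1)$. Otherwise, it is at most $(3,0,2,1)$.
\item In the last row, $T=\emptyset$, and $Q$ has shape $(0,4,0,0)$.
\end{itemize}

\subsubsection{Proof of \Cref{thm:pjr}.}

We use the election from the proof sketch, with $\F$ generated by the sets in \Cref{tab:pjr}. Since $n=69$, the values of $\tau$ are
\begin{align*}
\tau(N_1\cup N_2,13)&=\lfloor 13\cdot 9/60\rfloor=1, &
\tau(N_4\cup N_5,1)&=\lfloor 64/5\rfloor=12,\\
\tau(N_1\cup N_5,15)&=\lfloor 15\cdot 8/61\rfloor=1, &
\tau(N_3\cup N_4,1)&=\lfloor 63/6\rfloor=10,\\
\tau(N_1\cup N_2\cup N_3,12)&=\lfloor 12\cdot 5/64\rfloor=0, &
\tau(N_2\cup N_3,1)&=\lfloor 63/6\rfloor=10.
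\end{align*}
In each row of the table, $X'$ has exactly $\ell$ candidates and is approved by every member of $S$. We verify the two conditions of \Cref{lem:closed} for each type. Below, $T$ is any subset of $M$ with $|T|\leq\tau(S,\ell)$.
\begin{description}[itemsep=1pt]
\item[Type 1.] We have $|M|=12<13$. The set $T$ consists of at most one candidate of $P$, so $T\cup Q$ is contained in a set of type~2.
\item[Type 2.] The voters in $N_4\cup N_5$ approve only candidates in $R\cup\{d,e\}$, and hence nothing in $M$. Since $|T|\leq12$, the set $T\cup\{d\}$ is of type~3.
\item[Type 3.] No voter in $N_1\cup N_2$ approves $d$, so the group has at most $12<13$ representatives. The set $T$ consists of at most one candidate of $P\cup Q\cup\{d\}$. Thus, $T\cup Q$ is contained in a set of type~2 or~4.
\item[Type 4.] We have $|M|=14<15$. The set $T$ consists of at most one candidate of $Q\cup\{d\}$, so $T\cup R$ is contained in a set of type~5 or~6.
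\item[Type 5.] The voters in $N_3\cup N_4$ approve only candidates in $P\cup\{d,e\}$, and hence nothing in $M$. Since $|T|\leq10$, the set $T\cup\{e\}$ is of type~7.
\item[Type 6.] The voters in $N_2\cup N_3$ approve only candidates in $P\cup Q\cup\{e\}$, and hence nothing in $M$. Again, $T\cup\{e\}$ is of type~7.
\item[Type 7.] We have $|M|\leq11<12$. Here $T=\emptyset$, and $P$ is of type~1.
\end{description}
By \Cref{lem:closed}, no feasible outcome satisfies PJR.

\subsubsection{Proof of \Cref{thm:conflicts}.}

We keep the voters from \Cref{thm:pjr} and use copies of its candidates, each approved by the same voters as the original. The values of $\tau$ are therefore unchanged. Two candidates will be either \emph{compatible} or in conflict, and a set is feasible if its members are pairwise compatible.

We create the candidates block by block, in the usual way of growing a chordal graph. To \emph{attach} a block $B$ to a feasible set $T$ means to create the candidates of $B$, make them compatible with each other and with the members of $T$, and put them in conflict with all other candidates created so far. We call $T\cup B$ the \emph{cell} of this attachment. There are six stages, each with finitely many attachments.
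\begin{enumerate}[itemsep=0pt]
\item Attach $P$ to $\emptyset$.
\item Attach a new copy of $Q$ to every $T\subseteq P$ with $|T|\leq1$.
\item Attach a new copy of $d$ to every $T$ with $|T|\leq12$ that is contained in a cell of stage~2.
\item For every copy $d'$ of $d$, attach a new copy of $Q$ to $\{d'\}$.
\item Attach a new copy of $R$ to every $T$ with $|T|\leq1$ that is contained in a cell of stage~4.
\item Attach a new copy of $e$ to every $T$ with $|T|\leq10$ that is contained in a cell of stage~5.
\end{enumerate}
Every cell is feasible. Conversely, let $W$ be a nonempty feasible set, and let $B$ be the most recently created block that meets $W$, say attached to $T$. Every member of $W\setminus B$ is older than $B$ and compatible with a member of $B$, so it lies in $T$. Hence $W\subseteq T\cup B$, and the cells generate $\F$. We now apply \Cref{lem:closed} to each cell $M$.
\begin{description}[itemsep=1pt]
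\item[Stage 1.] The group $N_1\cup N_2$ has $12<13$ representatives. Stage~2 completes each of its test sets.
\item[Stage 2.] The group $N_4\cup N_5$ has no representative. Stage~3 completes each of its test sets.
\item[Stage 3.] The group $N_1\cup N_2$ has at most $12<13$ representatives, and its test sets have at most one element. The empty set and a candidate of $P$ are completed in stage~2. A candidate from a copy of $Q$ is completed by that copy. A copy of $d$ is completed in stage~4.
\item[Stage 4.] The group $N_1\cup N_5$ has $14<15$ representatives. Stage~5 completes each of its test sets.
\item[Stage 5.] If $M$ contains a copy of $d$, then $N_2\cup N_3$ has no representative. Otherwise, $N_3\cup N_4$ has none. In both cases, stage~6 completes each test set.
\item[Stage 6.] We have $|M|\leq11$, so $N_1\cup N_2\cup N_3$ has fewer than $12$ representatives. Its only test set is $\emptyset$, which is completed by $P$.
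\end{description}

\subsubsection{Proof of \Cref{thm:iff}.}

If $\F$ is a matroid, then the outcome of SCR satisfies Proportionality, by \cite[Theorem~4]{kwacz2026} or by \Cref{thm:scr} with $\kappa=1$.

Otherwise, take $U,V\in\F$ with $|U|<|V|$ such that $U\cup\{c\}\notin\F$ for all $c\in V\setminus U$. Downward closure implies $U\neq\emptyset$. Consider one voter with a strict ranking that lists first $U$, then $V\setminus U$, and then the remaining candidates. Since $\tau(N,\ell)=0$ for all $\ell$, the only test set is $\emptyset$. In every outcome, therefore, $(N,U)$ deserves $|U|$ candidates and $(N,U\cup V)$ deserves $|V|$ candidates. The peripheries of these coalitions are $U$ and $U\cup V$. An outcome that honors the first claim contains $U$. If it also honors the second, it contains a candidate of $V\setminus U$, and so it is infeasible.

\subsubsection{Proof of \Cref{thm:tight}.}

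Decreasing $\alpha$ only strengthens the statement, so we may assume $\alpha\leq1$. As $r\alpha-r+1>0$, we can choose a positive integer $L$ with $(r\alpha-r+1)L>rb+1$.

There are $n=r$ voters. The candidates form pairwise disjoint blocks $B_{i,j}$ of size $j$, for $i\in N$ and $j\in\{1,\ldots,L\}$. Voter $i$ ranks the blocks $B_{i,1},B_{i,2},\ldots,B_{i,L}$ first, in this order, followed by all other candidates. Her order is strict and otherwise arbitrary. Let $X_{i,j}=B_{i,1}\cup\dots\cup B_{i,j}$ and $X_{i,0}=\emptyset$. Let $\F$ be generated by all sets $T\cup B_{i,j}$ with $T\subseteq C$ and $|T|\leq(r-1)j$.

For $j\geq1$, the pair $(\{i\},X_{i,j})$ is a solid coalition with periphery $X_{i,j}$. Since $\tau(\{i\},j)=(r-1)j$, it deserves $j$ candidates in every outcome.

Suppose that some $W\in\F$ satisfies $|W\cap X_{i,j}|\geq\alpha j-b$ for all $i$ and all $j\geq1$. The inequality also holds trivially for $j=0$. Fix $i$, $j$, and $T$ with $W\subseteq T\cup B_{i,j}$ and $|T|\leq(r-1)j$. The set $W\cap X_{i,j-1}$ and the $r-1$ sets $W\cap X_{i',L}$ with $i'\neq i$ are pairwise disjoint and avoid $B_{i,j}$, so all of them are contained in $T$. Hence,
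\[
(r-1)j\geq(r-1)(\alpha L-b)+\alpha(j-1)-b.
\]
Using $j\leq L$ and $r-1-\alpha\geq0$, we obtain
\[
(r-1-\alpha)L\geq(r-1-\alpha)j\geq(r-1)\alpha L-rb-\alpha.
\]
This gives $(r\alpha-r+1)L\leq rb+\alpha\leq rb+1$, contradicting the choice of $L$.

\end{document}
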